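\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\HC}{{\rm HC}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{A short proof of the boxing inequality in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the following theorem of S.~Avvakumov and A.~Nabutovsky. A compact subset $X$ of a Banach space with non-zero $m$-dimensional Hausdorff content $\HC_m(X)$ can be deformed into a $(\lceil m\rceil-1)$-dimensional complex along trajectories of length at most $c_1(m)\HC_m^{1/m}(X)$, sweeping out a set of content at most $c_2(m)\HC_m(X)$.

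We color the balls of an almost optimal covering of $X$ in $\lceil m\rceil$ colors and use a single straight-line homotopy. The proof gives $c_1(m)=6\lceil m\rceil$ and $c_2(m)=(30\lceil m\rceil)^m$. The same coloring yields a boxing inequality for all compact subsets of linearly contractible metric spaces.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hausdorff content}
Let $m$ be a positive real number and $A$ a subset of a metric space. The \emph{Hausdorff content} $\HC_m(A)$ is the infimum of the sums $\sum_i r_i^m$, where the $r_i$ are the radii of at most countably many balls of the ambient space that cover $A$. The balls can be enlarged slightly, so for a compact $A$ one may use only finite coverings by open balls.

Gustin's boxing inequality \cite{G} says that $\HC_n(\Omega)\leq c(n)\HC_n(\partial\Omega)$ for bounded smooth domains $\Omega\subset\R^{n+1}$. Avvakumov and Nabutovsky \cite{AN} extended it to all exponents $m\leq n$, to all codimensions, and to all Banach spaces, with constants depending on $m$ alone.

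Throughout the paper $k=\lceil m\rceil$. We write $\bar B(x,r)$ for a closed ball. If $D=\bar B(x,r)$, then $\lambda D$ means $\bar B(x,\lambda r)$.

\subsection{Main results}

\begin{definition}[\cite{LLNR}, \cite{AN}]
Let $X$ be a compact set in a Banach space $B$. An \emph{$m$-filling} of $X$ is a triple $(K,\phi,H)$, where $K\subset B$ is a finite simplicial complex of dimension at most $k-1$, $\phi:X\to K$ is a Lipschitz map, and $H:X\times[0,1]\to B$ is a Lipschitz homotopy from the inclusion of $X$ to $\phi$.
\end{definition}

Our goal is to prove the main theorem of \cite{AN} (Theorem 1.5 there) in the following explicit form.

\begin{theorem}[\bf Boxing inequality for compact sets]\label{main}
Let $m>0$, and let $X$ be a compact subset of a Banach space $B$. If $\HC_m(X)>0$, then $X$ has an $m$-filling $(K,\phi,H)$ with the following properties.

\smallskip\noindent
{\rm (1)} The trajectory of every $x\in X$ is the straight segment from $x$ to $\phi(x)$, and
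$$\|\phi(x)-x\|\leq 6k\,\HC_m^{1/m}(X).$$

\noindent
{\rm (2)} The set $W=K\cup H(X\times[0,1])$ satisfies
$$\HC_m(W)\leq (30k)^m\,\HC_m(X).$$

\noindent
If $\HC_m(X)=0$, then the same holds with both right-hand sides replaced by any prescribed $\delta>0$.
\end{theorem}

The constants of \cite{AN} come from a recursion in which $c_2(m)$ exceeds $c_2(m-1)^m$, so ours are much smaller. They do not reach the values $c_1(m)=const$ and $c_2(m)=const^m$ proposed in \cite[Conjecture 1.6]{AN}.

As in \cite{AN}, one obtains a generalization of Gustin's inequality.

\begin{corollary}\label{domains}
Let $\Omega$ be a bounded open subset of $\R^{n+1}$, equipped with any norm, and let $0<m\leq n$. Then $\HC_m(\Omega)\leq(30k)^m\HC_m(\partial\Omega)$.
\end{corollary}

More generally, every singular cycle in $X$ of dimension $n\geq m$ bounds in $W$, because $H$ moves it into $K$ and $H_n(K)=0$. In \cite[Section 4]{AN} a separate argument turns such a filling of a submanifold into a pseudomanifold; we do not revisit that step.

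The ambient space need not be linear.

\begin{definition}[cf.\ {\cite[Definition 1.7]{AN}}]
Let $\Lambda\geq1$, $\mu\in[1,\infty]$ and $r_0\in(0,\infty]$. A metric space is \emph{$(\Lambda,\mu,r_0)$-linearly contractible} if every closed ball $D$ of radius $r<r_0$ can be contracted to a point inside $\Lambda D$ along trajectories of length at most $\mu\Lambda r$. For $\mu=\infty$ the lengths are unrestricted.
\end{definition}

\begin{theorem}[\bf Boxing inequality in linearly contractible spaces]\label{contractible}
Let $M$ be a $(\Lambda,\mu,r_0)$-linearly contractible metric space, and put $L=3\Lambda$. Let $X\subset M$ be a compact set with $0<6kL^{k-1}\HC_m^{1/m}(X)\leq r_0$. Then there are a finite simplicial complex $K$ of dimension at most $k-1$, continuous maps $\phi:X\to K$ and $j:K\to M$, and a homotopy $H$ from the inclusion of $X$ to $j\circ\phi$ with the following properties.

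\smallskip\noindent
{\rm (1)} The trajectory of every $x\in X$ stays within distance $6kL^k\HC_m^{1/m}(X)$ of $x$. If $\mu<\infty$, its length is at most $6\mu kL^k\HC_m^{1/m}(X)$.

\smallskip\noindent
{\rm (2)} $\HC_m(H(X\times[0,1]))\leq(12kL^k)^m\HC_m(X)$.

\smallskip\noindent
If $\HC_m(X)=0$, then the same holds with all these bounds replaced by any prescribed $\delta>0$.
\end{theorem}

In \cite[Theorem 1.8]{AN} this is proven, with other constants, when $M$ is a Riemannian manifold or $X$ is a finite-dimensional polyhedron.

\subsection{Some historical remarks}
Gromov \cite{Gr} proved the isoperimetric inequality in Banach spaces by repeatedly cutting off ``thin fingers''. Wenger \cite{W} shortened this argument, and Liokumovich, Lishak, Nabutovsky and Rotman \cite{LLNR} adapted it to Hausdorff content. The proof in \cite{AN} belongs to this line. It reduces the problem to a finite-dimensional space and then runs an iterated surgery inside an induction on $m$. To end the iteration it uses a second boxing inequality, with constants depending on the ambient dimension, which is proven by Federer--Fleming projections in a specially built triangulation of a union of dyadic cubes.

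Another line begins with Guth's use of minimal hypersurfaces in systolic geometry \cite{Gu}. Papasoglu \cite{P} bounded the Urysohn width by Hausdorff content using an almost minimal set that separates the space into small pieces. Nabutovsky \cite{N} refined the method and obtained a constant linear in $m$, so for integer $m$ a bound like Theorem \ref{main}(1) is essentially contained in \cite[Theorem 1.4]{N}. For volume, though not for Hausdorff content, he also allowed the radii of the test balls to depend on their centers. Avvakumov, Balitskiy, Hubard and Karasev \cite{ABHK} gave a discrete version, in which the separator is a smallest set of vertices of a complex.

It is remarked in \cite[Section 1.4]{AN} that this second method does not appear to give boxing inequalities, since the maps it produces have uncontrolled Lipschitz constants. We show that it does give them.

\subsection{Some remarks about our proof}
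We never estimate a Lipschitz constant. Instead, we change the meaning of a ``small piece''. In \cite{P} and \cite{N} a piece is small if its size is below a threshold common to the whole space. Here it is small if it fits into a \emph{good ball}, that is, a ball whose radius is matched to the amount of the covering that it meets. Good balls may have very different sizes, but their union has content comparable to $\HC_m(X)$, even after they are doubled. The straight-line homotopy to the nerve of the pieces stays in the doubled good balls, and this gives part (2).

The exchange argument in Lemma \ref{coloring} is Papasoglu's, in a discrete form close to \cite{ABHK}, and we shrink the radius in small steps as in \cite{Gu} and \cite{N}. Good balls, the Vitali selection, and the idea of measuring all sets by one fixed covering come from \cite{Gr}, \cite{W} and \cite{LLNR}. The estimate of a straight-line homotopy by the largest ball involved appears in \cite[Section 1.6]{AN}, where it serves to reduce to finite dimension. What is new is the use of good balls of all scales to define the separators, and the observation that this alone proves the theorem. No result of these papers is used below.

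\section{Proof of Theorem \ref{main}}

\subsection{Plan of the proof}
We cover $X$ by finitely many balls and attach a good ball to each of them. We then color the covering in $k$ colors so that every connected monochromatic cluster lies in a good ball. Finally, a partition of unity sends each point to a convex combination of at most $k$ centers of good balls.

The first two steps take place in an arbitrary metric space with distance $d$. Fix a finite non-empty family of open balls $\beta_i$, $i\in F$, with centers $x_i$ and radii $r_i>0$. For $I\subset F$, a real number $p$, and a set $S$ put
$$|I|_p=\sum_{i\in I}r_i^p,\qquad I[S]=\{i\in I:\ \beta_i\cap S\neq\emptyset\},\qquad V=|F|_m .$$

\subsection{Good balls}
For a fixed $i\in F$ the function $h\mapsto |F[\bar B(x_i,5kh)]|_m^{1/m}$ is non-decreasing, takes finitely many values, and maps the interval $[r_i,V^{1/m}]$ into itself. Its iterates starting from $V^{1/m}$ do not increase, so they reach a fixed point $h_i$. We call $D_i=\bar B(x_i,5kh_i)$ a \emph{good ball}. Thus
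\begin{equation}\label{good}
|F[D_i]|_m=h_i^m,\qquad r_i\leq h_i\leq V^{1/m}.
\end{equation}
In particular, \emph{every ball $\beta_l$ that meets $D_i$ has radius $r_l\leq h_i$}.

\begin{lemma}\label{vitali}
For every $\lambda\geq1$ we have $\HC_m\bigl(\bigcup_{i\in F}\lambda D_i\bigr)\leq\bigl(5k(\lambda+3)\bigr)^mV$.
\end{lemma}

\begin{proof}
Go through $F$ in order of non-increasing $h_i$, and select $i$ if $F[D_i]$ is disjoint from $F[D_j]$ for all $j$ selected earlier. By \eqref{good}, the selected indices satisfy $\sum_j h_j^m\leq V$. For every $i$ there is a selected $j$, possibly $i$ itself, such that $h_j\geq h_i$ and some $\beta_l$ meets both $D_i$ and $D_j$. Then
$$d(x_i,x_j)\leq 5kh_i+2r_l+5kh_j\leq3\cdot5kh_j,$$
so $\lambda D_i\subset(\lambda+3)D_j$. Hence the balls $(\lambda+3)D_j$ with $j$ selected cover the union.
\end{proof}

\subsection{Coloring the covering}
Given $I\subset F$, join two of its elements by an edge if the corresponding balls intersect. The connected components of this graph are the \emph{clusters} of $I$. We say that $I$ is \emph{fine} if for each of its clusters $C$ the set $U_C=\bigcup_{i\in C}\beta_i$ lies in some good ball. The empty set is fine.

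\begin{lemma}\label{coloring}
$F$ is a disjoint union of $k$ fine sets.
\end{lemma}

\begin{proof}
Put $F_0=F$. For $c=0,\dots,k-1$, among all $G\subset F_c$ such that $F_c\setminus G$ is fine choose one with the least $|G|_{m-c-1}$, and call it $F_{c+1}$. (There is at least one candidate, $G=F_c$.) It suffices to prove that $F_k$ is empty.

Fix $i\in F$. Write $h=h_i$ and $E_c=\bar B(x_i,5(k-c)h)$, so that $E_0=D_i$ and $E_k=\{x_i\}$. We claim that
\begin{equation}\label{step}
|F_{c+1}[E_{c+1}]|_{m-c-1}\leq\frac{2}{3h}\,|F_c[E_c]|_{m-c}\qquad(0\leq c<k).
\end{equation}
Let $\rho$ be the radius of $E_c$, and let $s\in[\rho-3h,\rho]$. Split $F_c$ into three parts: $I_s$ corresponds to the balls contained in $\bar B(x_i,s)$, $O_s$ to the balls disjoint from it, and $T_s$ to the remaining ones. Consider
$$G=(F_{c+1}\setminus I_s)\cup T_s,\qquad\text{so that}\qquad F_c\setminus G=I_s\cup(O_s\setminus F_{c+1}).$$
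No ball from $I_s$ meets a ball from $O_s$. So a cluster of $F_c\setminus G$ either lies in $I_s$, and then its balls lie in $D_i$, or is contained in a cluster of the fine set $F_c\setminus F_{c+1}$. Thus $F_c\setminus G$ is fine, and the minimality of $F_{c+1}$ gives
$$|F_{c+1}\cap I_s|_{m-c-1}\leq|T_s|_{m-c-1}.$$
A ball $\beta_l$ that meets $E_{c+1}$ has radius at most $h$, so it lies in $\bar B(x_i,\rho-3h)$. Hence $F_{c+1}[E_{c+1}]\subset F_{c+1}\cap I_s$. On the other hand, if $l\in T_s$, then $l\in F_c[E_c]$ and $|d(x_i,x_l)-s|<r_l$. Therefore
$$|F_{c+1}[E_{c+1}]|_{m-c-1}\leq\sum_{\substack{l\in F_c[E_c]\\ |d(x_i,x_l)-s|<r_l}}r_l^{m-c-1}.$$
Each $l$ enters this sum for a set of $s$ of length at most $2r_l$. Averaging over $s\in[\rho-3h,\rho]$ gives \eqref{step}.

By \eqref{good} and \eqref{step},
$$|F_k[E_k]|_{m-k}\leq\Bigl(\frac{2}{3h}\Bigr)^kh^m<h^{m-k}.$$
If $i$ belonged to $F_k$, the left-hand side would be at least $r_i^{m-k}$. But $r_i^{m-k}\geq h^{m-k}$, since $r_i\leq h$ and $m-k\leq0$. So $i\notin F_k$.
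\end{proof}

Number the $k$ fine sets by the \emph{colors} $0,\dots,k-1$, and let $\mathcal C$ be the collection of all their clusters. For each $C\in\mathcal C$ choose a good ball $D(C)=\bar B(y_C,R_C)$ containing $U_C$. Then $R_C\leq5kV^{1/m}$. Different clusters of the same color have disjoint sets $U_C$, so \emph{every point lies in at most $k$ of the sets $U_C$}. The Lipschitz function
$$g_C(x)=\sum_{i\in C}\max\{r_i-d(x,x_i),0\}$$
is positive exactly on $U_C$.

\subsection{Construction of the homotopy $H$}
Let $X\subset B$ be compact and non-empty, and apply the above to a finite covering $\{\beta_i\}$ of $X$. For $x\in X$ and $t\in[0,1]$ define
$$\phi(x)=\frac{\sum_{C\in\mathcal C}g_C(x)\,y_C}{\sum_{C\in\mathcal C}g_C(x)},\qquad H(x,t)=(1-t)x+t\phi(x).$$
The denominator has a positive minimum on $X$, so $\phi$ and $H$ are Lipschitz.

The point $\phi(x)$ lies in the convex hull $\sigma_x$ of the at most $k$ centers $y_C$ with $x\in U_C$. Only finitely many different sets $\sigma_x$ occur. Hence $K=\bigcup_{x\in X}\sigma_x$ is a finite union of convex polytopes of dimension at most $k-1$ in a finite-dimensional subspace of $B$. Such a union is the underlying space of a finite simplicial complex of dimension at most $k-1$ (see \cite[Chapter 2]{RS}). So $(K,\phi,H)$ is an $m$-filling.

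Given $x\in X$, take the cluster $C$ with the largest $R_C$ among those with $x\in U_C$. All the centers spanning $\sigma_x$ lie in the convex set $\bar B(x,R_C)$. Therefore $\sigma_x$ and the segment from $x$ to $\phi(x)$ lie in $\bar B(x,R_C)\subset2D(C)$. Using Lemma \ref{vitali} with $\lambda=2$, we get
$$\|\phi(x)-x\|\leq5kV^{1/m},\qquad\HC_m(W)\leq(25k)^mV.$$
If $\HC_m(X)>0$, choose the covering so that $V^{1/m}<\frac65\HC_m^{1/m}(X)$. If $\HC_m(X)=0$, choose it so that both bounds are less than $\delta$. This proves Theorem \ref{main}.\qed

\section{Proof of Corollary \ref{domains} using Theorem \ref{main}}

Apply Theorem \ref{main} to $X=\partial\Omega$. It is enough to show that $\Omega\subset W$. Suppose that $p\in\Omega\setminus W$. Since $\dim K\leq n-1$, some ray starting at $p$ misses $K$. The complement of this ray is star-shaped, so $K$ can be contracted to a point in $\R^{n+1}\setminus\{p\}$. The homotopy $H$ also avoids $p$. Thus the inclusion $\partial\Omega\to\R^{n+1}\setminus\{p\}$ is homotopic to a constant map.

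However, the Brouwer degree at $p$ of a map $f:\overline\Omega\to\R^{n+1}$ depends only on the homotopy class of $f|_{\partial\Omega}$ as a map to $\R^{n+1}\setminus\{p\}$. It equals $1$ for the inclusion and $0$ for a constant map (see \cite[Chapter 1]{D}). This is a contradiction.\qed

\section{Boxing inequality in linearly contractible spaces}

Here we prove Theorem \ref{contractible}. Cover $X$ by finitely many open balls and color them as in Section 2. Put $R=5kV^{1/m}$. We take $V^{1/m}<\frac65\HC_m^{1/m}(X)$ if $\HC_m(X)>0$, and $V$ as small as we wish otherwise. In both cases we have $L^{k-1}R<r_0$. Convex combinations will be replaced by contractions of balls, performed one color at a time.

\subsection{Nested contractions}
Let $c(C)$ be the color of $C\in\mathcal C$. A \emph{descending chain} from $C$ is a sequence of clusters $C=C_0,\dots,C_l$, $l\geq0$, with strictly decreasing colors, in which consecutive sets $U_{C_i}$ intersect. Let $a_C$ be the maximum of $R_{C_l}$ over all such chains, and put
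$$P_C=\bar B(y_C,L^{c(C)}a_C).$$
Then $R_C\leq a_C\leq R$. So $U_C\subset P_C$, and there is a contraction $\Theta_C:P_C\times[0,1]\to\Lambda P_C$, with $\Theta_C(\cdot,0)$ the inclusion, $\Theta_C(\cdot,1)$ constant, and trajectories of length at most $\mu\Lambda L^{c(C)}R$.

Suppose that $U_{C'}$ meets $U_C$ and $c(C')<c=c(C)$. Then $a_{C'}\leq a_C$ and $d(y_C,y_{C'})\leq2a_C$. Since $2+\Lambda L^{c-1}\leq L^c$, we obtain
\begin{equation}\label{nested}
\Lambda P_{C'}\subset P_C .
\end{equation}

Let $x\in X$, and let $C_1,\dots,C_l$ be all the clusters with $x\in U_{C_i}$, in order of increasing color. Say that a vector $u\in[0,1]^{\mathcal C}$ is \emph{carried by $x$} if its other coordinates vanish. For such $u$ set
\begin{equation}\label{composition}
\Phi(x,u)=\Theta_{C_l}\bigl(\cdots\Theta_{C_2}(\Theta_{C_1}(x,u_{C_1}),u_{C_2})\cdots,u_{C_l}\bigr)\in\Lambda P_{C_l}.
\end{equation}
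The composition is defined by \eqref{nested}. A step with $u_C=0$ can be omitted, and a step with $u_C=1$ does not depend on its input. So if some coordinate of $u$ equals $1$, then $\Phi(x,u)$ is the same for all $x$ that carry $u$.

\subsection{Construction of the filling}
Let $K$ be the set of all $u\in[0,1]^{\mathcal C}$ that have a coordinate equal to $1$ and are carried by some $x\in X$. It is a union of closed faces of the cube of dimension at most $k-1$, and we triangulate it. Put $j(u)=\Phi(x,u)$ for any $x$ carrying $u$. One $x$ serves for a whole face, so $j$ is continuous on each face, and hence on $K$.

Let $2\epsilon=\min_{x\in X}\max_Cg_C(x)>0$, and let $\theta(t)=\min\{1,\max\{t,0\}\}$. The function $\psi_C=\theta(g_C/\epsilon-1)$ has closed support contained in $U_C$, and at every point of $X$ at least one $\psi_C$ equals $1$. Define
$$\phi(x)=(\psi_C(x))_{C\in\mathcal C}\in K,\qquad H(x,t)=\Phi\Bigl(x,\bigl(\theta(kt-c(C))\,\psi_C(x)\bigr)_{C\in\mathcal C}\Bigr).$$
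Near any $x_0\in X$ all $\psi_C$ with $x_0\notin U_C$ vanish, so $H$ is given there by one composition \eqref{composition}. Hence $H$ is continuous. Also $H(x,0)=x$ and $H(x,1)=j(\phi(x))$.

\subsection{End of the proof}
The trajectory of $x$ lies in $\Lambda P_{C_l}$, so it stays within distance $2\Lambda L^{k-1}R\leq L^kR$ of $x$. It consists of arcs of trajectories of $\Theta_{C_1},\dots,\Theta_{C_l}$, one of each. So its length is at most
$$\mu\Lambda R(1+L+\dots+L^{k-1})\leq\mu L^kR.$$
This proves (1).

For (2), let $C\in\mathcal C$ have color $c$, and take a descending chain from $C$ to a cluster $C'$ with $R_{C'}=a_C$. The chain has at most $c$ steps, and the good balls of its members have radii at most $a_C$. Thus $d(y_C,y_{C'})\leq2c\,a_C$. Since $2c+\Lambda L^c\leq L^{c+1}\leq L^k$, it follows that $\Lambda P_C\subset L^kD(C')$. By Lemma \ref{vitali},
$$\HC_m(H(X\times[0,1]))\leq\bigl(5k(L^k+3)\bigr)^mV\leq(10kL^k)^mV.$$
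This proves (2). All the bounds tend to $0$ with $V$, which settles the case $\HC_m(X)=0$.\qed

\end{document}
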